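\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks[2]
\title{Secondary arithmetic terms in zero correlations\\through absolutely convergent Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
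Ye recently expanded the mixed zero correlations of products of
cuspidal $L$-functions over $\Q$ to every order in $1/\log T$, and
used the pair case to detect cuspidal constituents. We give a short
proof of this expansion and of its refinements for plateau tests, in
the same generality and the same support range. The zero sum is
evaluated on lines of absolute convergence, where the off-diagonal
terms are majorized by one convergent series independent of $T$. A
single lemma on dilated measures then supplies all the coefficients,
together with the smooth and Gevrey plateau remainders. The
unconditional results use no prime number theorem for Rankin--Selberg
$L$-functions, and the required form of Hypothesis H is proved in the
text by Jiang's method.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the main results
of Ye \cite{Ye}. Let $F$ and $G$ be finite products of unitary cuspidal
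$L$-functions over $\Q$. For tests of small Fourier support, the
leading term of the mixed pair correlation of their zeros counts their
common constituents. Theorem~2.1 of \cite{Ye} finds the next arithmetic
term, which has order $(\log T)^{-2}$. Theorems~2.2 and~6.2 there
sharpen the remainder when the Fourier test is constant near zero, and
Theorem~10.1 gives the expansion at every level and order. We prove all
four theorems, and deduce the formula that recovers the multiplicity of
a given cuspidal factor of $F$.

The subject begins with Montgomery \cite{Montgomery}. Rudnick and
Sarnak \cite{RS} found the leading term at every level for a cuspidal
$L$-function under their Hypothesis H, and Liu and Ye \cite{LY02}
studied products. Lower-order terms for the Riemann zeta function were
derived from the ratios conjecture by Conrey and Snaith \cite{CSn}.
Rodgers \cite{Rodgers} proved such terms for pairs, for restricted
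tests and under the Riemann hypothesis.

The argument in \cite{Ye}, like that in \cite{RS}, inserts the height
cutoff into the explicit formula. Each coordinate then splits into
narrow prime packets, a slowly decaying transform of the gamma factor,
and polar terms. The products of these pieces require separate
estimates. The arithmetic part uses the Wiener--Ikehara theorem,
Jiang's preprint on Hypothesis H \cite{Jiang}, and, in its treatment of
smooth plateaus, the prime number theorem of Harcos and Thorner
\cite{HT}.

We make three changes. First, we keep the zero sum on two vertical
lines outside the critical strip, and there replace the cutoff and the
gamma factor by their values at a common height. One pointwise estimate
justifies this. No packets or polar terms arise, and the off-diagonal
is handled by a convergent series (Section~\ref{sec:reduction}).
Second, the convergence of all connected terms with at least three
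coordinates follows by placing one sequence in $\ell^2$ and another in
$\ell^4$ (Section~\ref{sec:connected}). Third, after its homogeneous
part is removed, every connected measure has a Fourier transform that
is analytic at the origin. This property passes to tensor products, so
one lemma expands all blocks at once and also gives the Gevrey bound
(Section~\ref{sec:expansion}).

Several ingredients are taken from earlier work. Height averages of
local statistics are used in \cite{Montgomery,HR,Rodgers}, and by Ye
\cite{YeNF} for separable tests with smaller support. Conrey and Snaith
\cite{CSn,CSsupport} write correlations as multiple contour integrals
of logarithmic derivatives. The cumulant measures come from \cite{Ye},
as does the observation that the Laurent expansion at $s=1$ suffices
for the smoothed pair sum. The first part of Lemma~\ref{lem:dilation}
is a form of the moment asymptotic expansion of Estrada and Kanwal
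\cite{EK}. Lemma~\ref{lem:H} is a weak form of Jiang's theorem, and its
proof is his application of the power sieve, which goes back to
Heath-Brown \cite{HB}; see also \cite{YeNF}. We include that proof so
that the argument rests only on published results.

Throughout, the representations, tests, level and truncation order are
fixed, and implied constants may depend on them. The letter $a$ denotes
a positive constant that may decrease from line to line. We do not
revisit the examples in \cite{Ye} or the numerical range of the
exponent in its Proposition~6.1; the theorems do not require them.

\section{Notation and main results}

Let $\mathcal S$ be a finite set of pairwise inequivalent unitary
cuspidal representations of general linear groups over $\Q$. For
$j\in[n]=\{1,\ldots,n\}$ take a nonempty product
\[
 F_j(s)=\prod_{\sigma\in\mathcal S}L(s,\sigma)^{r_{j,\sigma}},
 \qquad r_{j,\sigma}\in\mathbb Z_{\ge0},
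 \qquad\text{and put}\qquad
 r_{ij}=\sum_\sigma r_{i,\sigma}r_{j,\sigma}.
\]
Let $a_\sigma(p^k)$ be the sum of the $k$th powers of the local roots
of $L(s,\sigma)$ at $p$, ramified or not, and let
$b_j=\sum_\sigma r_{j,\sigma}a_\sigma$. Thus
$-F_j'/F_j(s)=\sum_N\Lambda(N)b_j(N)N^{-s}$. Define
\[
 w_{ij}(N)=b_i(N)\overline{b_j(N)},\qquad
 A_{ij}(s)=\sum_N\frac{\Lambda(N)^2w_{ij}(N)}{N^s}\quad(\Rea s>1).
\]
If $F_j$ has degree $D_j$ and conductor $Q_j$, its completion is
\[
 \Lambda_j(s)=Q_j^{s/2}\prod_{l=1}^{D_j}\Gamma_\R(s+s_{j,l})\,F_j(s),
 \qquad \Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2).
\]
We write the zeros of $\Lambda_j$, with multiplicity, as
$\frac12+i\gamma_j$. The numbers $\gamma_j$ need not be real.

Fix $b,c>0$ with $cb<1$, and put $L=\log T$, $U=T/c$, $\lambda=cL$.
For $g_j\in C_c^\infty(\R)$ let
\[
 h_j(t)=\int_\R g_j(v)e^{itv}\,dv,\qquad H=\prod_jh_j,\qquad
 \kappa=\int_\R H(t)\,dt.
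\]
Assume $\kappa\ne0$, and write
\[
 \av{v}=\frac1\kappa\int_\R H(t)v(t)\,dt,\qquad
 \eta_j(t)=\log Q_j+D_j\log\frac{|t|}{2\pi c},\qquad
 \ell_j(t)=D_jL+\eta_j(t).
\]
Let $\Phi\in C_c^\infty(\R^n)$ be supported in
$\|u\|_1=\sum|u_j|<2b$. The raw mixed correlation is
\begin{align*}
 \mathcal C_n(T;\Phi)&=\frac{2\pi}{\kappa TL}
   \sum_{\gamma_1,\ldots,\gamma_n}\prod_jh_j(\gamma_j/U)\,
   f\Big(\frac{\lambda\gamma_1}{2\pi},\ldots,
         \frac{\lambda\gamma_n}{2\pi}\Big),\\
 f(x)&=\int_{\R^n}\Phi(u)\delta(u_1+\cdots+u_n)e^{-2\pi iu\cdot x}\,du.
\end{align*}

\subsection{Pairs}

Take $n=2$, $F_1=F$, $F_2=G$, and $g_1=g_2$ real, even and nonzero.
Let $\phi\in C_c^\infty(\R)$ be real and even with
$\supp\phi\subset[-b,b]$. We denote by $\mathcal R_{F,G}(T)$ the
correlation with
$f(x_1,x_2)=\int\phi(u)e^{2\pi iu(x_1-x_2)}\,du$. After a slight
increase of $b$, it equals $\mathcal C_2(T;\Phi)$ for
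$\Phi(u)=\phi(u_1)\phi_0(u_1+u_2)$, where $\phi_0$ is a narrow bump
with $\phi_0(0)=1$. Put $J_\phi=\int|u|\phi(u)\,du$.

\begin{theorem}[Secondary term]\label{thm:pair}
The limit
$C_{F,G}=\lim_{s\to1^+}\{A_{12}(s)-r_{12}(s-1)^{-2}\}$ exists, and
$\mathcal R_{F,G}(T)=\mathcal M_{F,G}(T)+O(L^{-4})$, where
\[
 \mathcal M_{F,G}(T)=r_{12}J_\phi+\frac{\phi(0)}{c^2L^2}
 \big\{\av{(D_1L+\eta_1)(D_2L+\eta_2)}+2\Rea C_{F,G}\big\}.
\]
\end{theorem}

A function $W\in C_c^\infty(\R)$ is a \emph{plateau} if it is constant
near zero. It has \emph{Gevrey order two} if
$\|W^{(m)}\|_\infty\le C^{m+1}(m!)^2$ for some $C$ and all $m\ge0$.
For $\tau\in\R$, let $r_\tau$ be the sum of
$r_{1,\sigma}r_{2,\sigma'}$ over the pairs with
$\sigma'\simeq\sigma\otimes|\det|^{i\tau}$. Only finitely many $r_\tau$
are nonzero, and $r_0=r_{12}$. Put
\[
 \Theta_{F,G}(\lambda)=2\Rea\sum_{\tau\ne0}r_\tau
 \left\{\int_0^\infty u\phi(u)e^{i\tau\lambda u}\,du
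        +\frac{\phi(0)}{\tau^2\lambda^2}\right\}.
\]

\begin{theorem}[Plateau refinements]\label{thm:plateau}
Let $\phi$ be a plateau.
\begin{enumerate}
\item[(a)] Both $\mathcal R_{F,G}-\mathcal M_{F,G}$ and $\Theta_{F,G}$
are $O_K(L^{-K})$ for every $K$.
\item[(b)] If $\phi$ has Gevrey order two, both are $O(e^{-a\sqrt L})$.
\item[(c)] Without the Gevrey condition, suppose that
\begin{equation}\label{eq:PNT}
 E(x):=\sum_{N\le x}\Lambda(N)w_{12}(N)
   -\sum_\tau r_\tau\frac{x^{1+i\tau}}{1+i\tau}
   \ll xe^{-a\sqrt{\log x}}.
\end{equation}
Then
$\mathcal R_{F,G}=\mathcal M_{F,G}+\Theta_{F,G}+O(e^{-a\sqrt L})$.
\end{enumerate}
\end{theorem}

Hypothesis \eqref{eq:PNT} is the one imposed in the corresponding part
of \cite[Theorem~2.2]{Ye}.

\begin{corollary}[Constituent probe]\label{cor:probe}
Let $P(s)=L(s,\pi)$ with $\pi$ unitary cuspidal, and let $r_F(\pi)\ge0$
be the multiplicity of $\pi$ in $F$. If $\phi$ has Gevrey order two,
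vanishes near zero, and has $J_\phi\ne0$, then
\[
 \frac{\mathcal R_{FP,FP}(T)-\mathcal R_{F,F}(T)-\mathcal R_{P,P}(T)}
      {2J_\phi}=r_F(\pi)+O(e^{-a\sqrt L}).
\]
\end{corollary}

\subsection{Every fixed level}

Introduce the locally finite measures on $\R$
\[
 \mu_{j,p}=-\sum_{k\ge1}\frac{\log p}{p^{k/2}}
   \big\{b_j(p^k)\delta_{-k\log p}
        +\overline{b_j(p^k)}\delta_{k\log p}\big\},
 \qquad \mu_j=\sum_p\mu_{j,p}.
\]
For $B\subset[n]$, let $m_B$ and $m_{B,p}$ be the restrictions of
$\bigotimes_{j\in B}\mu_j$ and $\bigotimes_{j\in B}\mu_{j,p}$ to the
hyperplane $\sum_{j\in B}y_j=0$ in $\R^B$. Writing $\mathcal Q\vdash B$
for a set partition, define the connected measures
\begin{equation}\label{eq:cumulant}
 \nu_{B,p}=\sum_{\mathcal Q\vdash B}
    (-1)^{|\mathcal Q|-1}(|\mathcal Q|-1)!
    \bigotimes_{A\in\mathcal Q}m_{A,p},\qquad
 \nu_B=\sum_p\nu_{B,p}.
\end{equation}
Lemma~\ref{lem:finite} will show that, near $z=0$,
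\begin{equation}\label{eq:Laurent}
 A_{ij}(1+z)=\frac{r_{ij}}{z^2}+\sum_{m\ge0}C_{ij,m}z^m.
\end{equation}
Lemma~\ref{lem:higher} will show that the moments
$M_B(\alpha)=\int y^\alpha\,d\nu_B$ converge absolutely for $|B|\ge3$.

Attach to each block $B$ an operator $\mathcal T_B$, which is a formal
series in $\lambda^{-1}$ and acts only on the coordinates in $B$. With
$v_{ij}=e_i-e_j$, these operators are
\begin{align*}
 \mathcal T_{\{j\}}W&=\Big(\frac{D_j}c+\frac{\eta_j(t)}\lambda\Big)W(0),\\
 \mathcal T_{\{i,j\}}W&=r_{ij}\int_\R|u|W(uv_{ij})\,du
   +\sum_{m\ge0}\frac{C_{ij,m}+(-1)^m\overline{C_{ij,m}}}{\lambda^{m+2}}
       \,\partial_{v_{ij}}^mW(0)&&(i<j),\\
 \mathcal T_BW&=\sum_\alpha
   \frac{M_B(\alpha)}{\alpha!\,\lambda^{|B|+|\alpha|}}\,
       \partial^\alpha W(0)&&(|B|\ge3).
\end{align*}

\begin{theorem}[Expansion at every level and order]\label{thm:main}
For every integer $M\ge0$,
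\[
 \mathcal C_n(T;\Phi)=
 \Bigg[\av{\sum_{\mathcal P\vdash[n]}
    \Big(\bigotimes_{B\in\mathcal P}\mathcal T_B\Big)\Phi}\Bigg]_{\le M}
 +O(\lambda^{-M-1}),
\]
where $[\,\cdot\,]_{\le M}$ denotes truncation after degree $M$ in
$\lambda^{-1}$.
\end{theorem}

\section{Arithmetic inputs and the finite part}

Let $S$ be the set of primes at which some $\sigma\in\mathcal S$
ramifies. A superscript $S$ removes the Euler factors at these primes.
We use the following standard facts, which are collected with their
original sources in \cite[Sections~1 and~3]{HT}.

\begin{enumerate}
\item[(L1)] The completed function $\Lambda(s,\sigma)$ has order one.
It is entire, except for simple poles at $-i\tau$ and $1-i\tau$ when
$L(s,\sigma)=\zeta(s+i\tau)$. Its zeros lie in $0<\Rea s<1$, and it is
a constant multiple of $\overline{\Lambda(1-\bar s,\sigma)}$.

\item[(L2)] (Luo--Rudnick--Sarnak, M\"uller--Speh.) For some
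$0\le\theta<1/2$, all local roots at every prime $p$ have modulus at
most $p^\theta$, and $\Rea s_{j,l}\ge-\theta$.

\item[(L3)] (Jacquet--Piatetski-Shapiro--Shalika, Shahidi.) For
$\Rea s>1$ we have, with absolute convergence,
\[
 \log L^S(s,\sigma\times\wt\sigma')=\sum_{p\notin S}\sum_{k\ge1}
   \frac{a_\sigma(p^k)\overline{a_{\sigma'}(p^k)}}{kp^{ks}}.
\]
The function $L^S(s,\sigma\times\wt\sigma')$ is meromorphic. At $s=1$
it has a simple pole if $\sigma\simeq\sigma'$, and is otherwise
holomorphic and nonzero.

\item[(L4)] (Convexity; see \cite[Lemma~3.2]{HT}.) If $\chi$ is a
primitive Dirichlet character of conductor $q>1$ prime to $S$, then
$L^S(s,(\sigma\otimes\chi)\times\wt\sigma)$ is entire. It is
$O((q(1+|s|))^{K_0})$ for $1/2\le\Rea s\le2$, with $K_0\ge1$ and the
implied constant independent of $\chi$. Its Dirichlet series is the
twist by $\chi$ of that of $L^S(s,\sigma\times\wt\sigma)$.
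\end{enumerate}

Using (L3) outside $S$ and (L2) in $S$, we obtain
\begin{equation}\label{eq:meansquare}
 \sum_N\frac{\Lambda(N)^2|b_j(N)|^2}{N^s}<\infty\qquad(s>1).
\end{equation}
By Cauchy--Schwarz, the series for $F_j'/F_j$ and $A_{ij}$ converge
absolutely in $\Rea s>1$.

\begin{lemma}[Jiang]\label{lem:H}
There is a $\delta>0$ such that, for each $j$,
\[
 \sum_p\sum_{k\ge2}\frac{|b_j(p^k)|^2}{p^{k(1-\delta)}}<\infty,\qquad
 \sum_p\frac{|b_j(p)|^4}{p^{2(1-\delta)}}<\infty.
\]
\end{lemma}

\begin{proof}
It suffices to treat $a_\sigma$ in place of $b_j$. Write
$L^S(s,\sigma\times\wt\sigma)=\sum\beta(N)N^{-s}$. Exponentiating the
nonnegative series in (L3) gives $\beta\ge0$ and
\begin{equation}\label{eq:majorant}
 |a_\sigma(p^k)|^2\le k\beta(p^k),\qquad
 |a_\sigma(p)|^4\le2\beta(p^2)\qquad(p\notin S).
\end{equation}

Fix $k\ge2$, put $\epsilon=1/(8K_0)$, and let $X$ be large. There are
$R\gg_kX^\epsilon/\log X$ primes $q\le X^\epsilon$ outside $S$ with
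$q\equiv1\pmod k$. For each of them choose a character $\chi_q$ modulo
$q$ of order $k$. Since $\chi_q(p^k)=1$ unless $q=p$,
\[
 (R-1)^2\sum_{p^k\le X}\beta(p^k)
 \le e\sum_N\beta(N)e^{-N/X}\Big|\sum_q\chi_q(N)\Big|^2.
\]
Open the square. A term with $q=q'$ is $O(X^{1+\epsilon/4})$ by
absolute convergence. If $q\ne q'$, then $\chi=\chi_q\overline{\chi_{q'}}$
is primitive modulo $qq'$. By Mellin inversion and (L4),
\[
 \sum_N\beta(N)\chi(N)e^{-N/X}
 =\frac1{2\pi i}\int_{(1/2)}
    L^S(s,(\sigma\otimes\chi)\times\wt\sigma)\Gamma(s)X^s\,ds
 \ll(qq')^{K_0}X^{1/2}\le X^{3/4}.
\]
Hence $\sum_{p^k\le X}\beta(p^k)\ll_kX^{1-\epsilon/2}$.

Choose $0<\delta<\min(\epsilon/2,1-2\theta)$. Then
$\sum_p\beta(p^k)p^{-k(1-\delta)}$ converges for each $k\ge2$. By (L2),
\[
 |a_\sigma(p^k)|^2p^{-k(1-\delta)}\ll p^{-k(1-\delta-2\theta)}.
\]
This is summable over all $(p,k)$ with $p\in S$ or with
$k(1-\delta-2\theta)\ge2$. Only finitely many exponents $k$ remain, and
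\eqref{eq:majorant} finishes the proof of both assertions.
\end{proof}

By Cauchy--Schwarz, the lemma gives
\begin{equation}\label{eq:tail}
 \sum_p\sum_{k\ge2}
   \frac{(k-1)(\log p)^2|w_{ij}(p^k)|}{p^{k(1-\delta/2)}}<\infty.
\end{equation}

\begin{lemma}\label{lem:finite}
The expansion \eqref{eq:Laurent} holds for all $i,j$, including $i=j$.
\end{lemma}

\begin{proof}
The product
$\mathcal L(s)=\prod_{\sigma,\sigma'}
 L^S(s,\sigma\times\wt\sigma')^{r_{i,\sigma}r_{j,\sigma'}}$
equals $(s-1)^{-r_{ij}}$ times a function holomorphic and nonzero at
$1$. Thus $(\log\mathcal L)''(s)-r_{ij}(s-1)^{-2}$ is holomorphic at
$1$. By (L3),
\[
 A_{ij}(s)-(\log\mathcal L)''(s)
 =\sum_{\substack{p\in S\\k\ge1}}\frac{(\log p)^2w_{ij}(p^k)}{p^{ks}}
 -\sum_{\substack{p\notin S\\k\ge2}}
      \frac{(k-1)(\log p)^2w_{ij}(p^k)}{p^{ks}}.
\]
Both series converge absolutely in a neighborhood of $1$, by (L2) and
\eqref{eq:tail}.
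\end{proof}

\section{Reduction of the zero sum at every level}\label{sec:reduction}

Regard $\R^I$ as a coordinate subspace of $\R^n$, and let
$m_\varnothing$ be the unit mass at zero.

\begin{proposition}\label{prop:reduction}
For every $0<\varepsilon<1-cb$,
\begin{equation}\label{eq:reduction}
 \mathcal C_n(T;\Phi)=\lambda^{-n}\sum_{I\subset[n]}
   \av{\prod_{j\notin I}\ell_j}\int\Phi(y/\lambda)\,dm_I(y)
   +O(T^{-\varepsilon}).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\omega>1/2$ with $2\omega cb<1-\varepsilon$, and put
$X=e^{2\omega b\lambda}=T^{2\omega cb}$. It suffices to obtain the
error $O(XL^{n+1}/U)$. Let $\wt\Phi(z)=\int\Phi(u)e^{-u\cdot z}\,du$.
The support condition enters only through the bounds
\begin{equation}\label{eq:PW}
 \Phi(y/\lambda)\ll Xe^{-\omega\|y\|_1},\qquad
 \wt\Phi(\lambda z)\ll_KX\prod_j(1+|z_j|)^{-K}
       \quad(|\Rea z_j|\le\omega).
\end{equation}
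The second holds for every $K$, by integration by parts.

\medskip\noindent\emph{The contour integral.}
Put $z_j=i(\gamma_j-Ut)$. Fourier inversion in $u_1+\cdots+u_n$ gives
$\int_\R\wt\Phi(\lambda z)\,dt=(2\pi/TL)f(\lambda\gamma/2\pi)$. Since
$\sum|h_j(\gamma_j/U)|$ converges, it follows that
\begin{equation}\label{eq:height}
 \mathcal C_n=\frac1\kappa\int_\R\sum_{\gamma_1,\ldots,\gamma_n}
       \wt\Phi(\lambda z)\prod_jh_j(t-iz_j/U)\,dt.
\end{equation}
Multiply $\Lambda_j(s)$ by $(s+i\tau)(1-s-i\tau)$ for each factor
$\zeta(s+i\tau)$ of $F_j$, and call the result $\xi_j(s)$. By (L1) it
is entire of order one, and has the same zeros and functional equation
as $\Lambda_j$. On the two lines $\Rea z=\pm\omega$, both oriented
upward, put
\[
 \mathcal K_j(t,z)=\pm\frac{\xi_j'}{\xi_j}\Big(\frac12+iUt+z\Big),
 \qquad P_j(t,z)=h_j(t-iz/U)\mathcal K_j(t,z).
\]
Apply the residue theorem in each variable of \eqref{eq:height}. The
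horizontal sides tend to zero, because $\xi_j'/\xi_j$ is polynomially
bounded along a suitable sequence of heights. We obtain
\begin{equation}\label{eq:contour}
 \mathcal C_n=\frac1\kappa\int_\R\frac1{(2\pi i)^n}
   \int\wt\Phi(\lambda z)\prod_jP_j(t,z_j)\,dz\,dt,
\end{equation}
where each $z_j$ runs over both lines.

Let $\Omega_j(v)$ be the value of $\xi_j'/\xi_j-F_j'/F_j$ at
$\frac12+\omega+iv$. The Dirichlet series and the functional equation
give
\begin{equation}\label{eq:kernel}
 \mathcal K_j(t,z)=
 \begin{cases}
 \Omega_j(Ut+\Ima z)-\sum_N\Lambda(N)b_j(N)N^{-1/2-iUt-z},
      &\Rea z=\omega,\\[4pt]
 \overline{\Omega_j(Ut+\Ima z)}
    -\sum_N\Lambda(N)\overline{b_j(N)}N^{-1/2+iUt+z},
      &\Rea z=-\omega.
 \end{cases}
\end{equation}
Both series converge absolutely. By (L2) and Stirling's formula,
\begin{equation}\label{eq:Stirling}
\begin{gathered}
 \Omega_j(v)\ll\log(2+|v|),\qquad \Omega_j'(v)\ll(1+|v|)^{-1},\\
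 2\Rea\Omega_j(v)=\log Q_j+D_j\log\frac{|v|}{2\pi}
       +O\big(\log(1+|v|^{-1})\big).
\end{gathered}
\end{equation}
The polynomial that removed the poles contributes $O((1+|v|)^{-1})$ to
$\Omega_j$ and $\Omega_j'$, so it is covered by these estimates.

\medskip\noindent\emph{Passing to a common height.}
Let $\mathcal K_j^*$ be \eqref{eq:kernel} with $\Omega_j(Ut)$ in place
of $\Omega_j(Ut+\Ima z)$, and put $P_j^*=h_j(t)\mathcal K_j^*$. The
functions $h_j$ and $h_j'$ decay rapidly in horizontal strips. From
\eqref{eq:Stirling}, the mean value theorem, and the inequality
$1+|v|\le(1+|v+x|)(1+|x|)$, we get
\begin{gather*}
 |\mathcal K_j|+|\mathcal K_j^*|\ll L(1+|t|)(1+|z|),\qquad
 \mathcal K_j-\mathcal K_j^*\ll\frac{(1+|z|)^2}{1+U|t|},\\
 h_j(t-iz/U)-h_j(t)\ll\frac{(1+|z|)^4}{U(1+|t|)^3}.
\end{gather*}
Since $1+U|t|\le U(1+|t|)$, these combine to give
\[
 |P_j|+|P_j^*|+(1+U|t|)|P_j-P_j^*|\ll\frac{L(1+|z|)^5}{1+|t|}.
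\]
By \eqref{eq:PW}, replacing the factors $P_j$ in \eqref{eq:contour} by
$P_j^*$, one at a time, costs
\[
 \ll XL^n\int_\R\frac{dt}{(1+|t|)(1+U|t|)}\ll\frac{XL^{n+1}}U.
\]

Now $\prod_jP_j^*$ is an absolutely convergent sum of exponentials
$e^{y\cdot z}$. On any product of vertical lines,
\[
 \frac1{(2\pi i)^n}\int\wt\Phi(\lambda z)e^{y\cdot z}\,dz
     =\lambda^{-n}\Phi(y/\lambda).
\]
The constant terms on the two lines therefore add up to
$2\Rea\Omega_j(Ut)$, while the two Dirichlet series produce $\mu_j$.
With $H_I(t)=H(t)\prod_{j\notin I}2\Rea\Omega_j(Ut)$, we have
\begin{equation}\label{eq:frozen}
 \mathcal C_n=\frac1{\kappa\lambda^n}\sum_{I\subset[n]}
  \int\Phi(y/\lambda)
  \left\{\int_\R H_I(t)e^{iUt\sum y_j}\,dt\right\}
  d\Big(\bigotimes_{j\in I}\mu_j\Big)(y)
  +O\Big(\frac{XL^{n+1}}U\Big).
\end{equation}

\medskip\noindent\emph{The off-diagonal.}
An atom in \eqref{eq:frozen} has coordinates $y_j=\pm\log N_j$ for
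$j\in I$. Let $N$ and $N'$ be the products of the $N_j$ with positive
and negative sign. Then $\sum y_j=\log(N/N')$ and
$\|y\|_1=\log(NN')$. The atoms with given $N,N'$ have total absolute
mass $O(\varrho(N)\varrho(N')/\sqrt{NN'})$, where
\[
 \sum_N\varrho(N)N^{-s}
   =\Big(1+\sum_j\sum_N\Lambda(N)|b_j(N)|N^{-s}\Big)^n.
\]
Cauchy--Schwarz in this convolution, the divisor bound and
\eqref{eq:meansquare} show that $\sum\varrho(N)^2N^{-s}$ converges for
every $s>1$. Take $s=\frac12+\omega$.

By \eqref{eq:Stirling} we have $\|H_I'\|_{L^1}\ll L^n$. For $N\ne N'$,
one integration by parts thus bounds the braces in \eqref{eq:frozen} by
$O(L^n/(U|\log(N/N')|))$. By \eqref{eq:PW}, all these atoms together
contribute $O(XL^n/U)$ times
\[
 \sum_{N\ne N'}\frac{\varrho(N)\varrho(N')}{(NN')^s|\log(N/N')|}
 \le\sum_N\frac{\varrho(N)^2}{N^s}
       \sum_{N'\ne N}\frac1{(N')^s|\log(N/N')|}.
\]
Here we used $2\varrho(N)\varrho(N')\le\varrho(N)^2+\varrho(N')^2$ and
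symmetry. In the inner sum, the range $N/2\le N'\le2N$ gives
$O(N^{1-s}\log2N)$ and the rest gives $O(1)$. The double series
therefore converges, and it does not depend on $T$.

\medskip\noindent\emph{The diagonal.}
The atoms with $N=N'$ form $m_I$, and
\[
 \int|\Phi(y/\lambda)|\,d|m_I|\ll X\sum_N\varrho(N)^2N^{-2s}\ll X.
\]
On these atoms the braces equal $\int H_I$. Since
$\ell_j(t)=\log Q_j+D_j\log(U|t|/2\pi)$, \eqref{eq:Stirling} gives
\[
 \int_\R H_I\,dt-\kappa\av{\prod_{j\notin I}\ell_j}
 \ll\int_\R|H(t)|\big(L+\big|\log|t|\big|\big)^{n-1}
          \log\Big(1+\frac1{U|t|}\Big)dt\ll\frac{L^n}U.
\]
For the last bound, split the integral at $|t|=1/U$. This proves
\eqref{eq:reduction}.
\end{proof}

\section{Connected prime-power measures}\label{sec:connected}

Since $\mu_j$ has no mass at zero, $\nu_{\{j\}}=0$.

\begin{lemma}\label{lem:partition}
For every $I\subset[n]$ we have
$m_I=\sum_{\mathcal P\vdash I}\bigotimes_{B\in\mathcal P}\nu_B$.
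\end{lemma}

\begin{proof}
All sums below are finite on compact sets. By unique factorization, a
sum of terms $\pm k\log p$ vanishes exactly when the part belonging to
each prime vanishes. Hence
\[
 m_I=\sum_{\mathbf p:\,I\to\{\text{primes}\}}\
        \bigotimes_{p\in\mathbf p(I)}m_{\mathbf p^{-1}(p),p}.
\]
M\"obius inversion on the partition lattice turns \eqref{eq:cumulant}
into
$m_{B,p}=\sum_{\mathcal Q\vdash B}\bigotimes_{A\in\mathcal Q}\nu_{A,p}$.
Substitute this above. A map $\mathbf p$ with a partition of each fiber
is the same as a partition of $I$ with an arbitrary prime attached to
each block. Summing over these primes proves the lemma.
\end{proof}

\begin{lemma}\label{lem:higher}
If $|B|\ge3$, then $\int e^{\delta\|y\|_1/4}\,d|\nu_B|(y)<\infty$.
\end{lemma}

\begin{proof}
Each tensor product in \eqref{eq:cumulant} is a restriction of
$m_{B,p}$, so $|\nu_{B,p}|\ll|m_{B,p}|$. Put
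\[
 x_{p,k}=\frac{\log p}{p^{k\delta/4}}
         \sum_j\frac{|b_j(p^k)|}{p^{k(1-\delta)/2}},\qquad
 Y_p=\sum_{k\ge2}x_{p,k},\qquad X_p=x_{p,1}+Y_p.
\]
Lemma~\ref{lem:H} and Cauchy--Schwarz in $k$ give $(Y_p)\in\ell^2$. The
same lemma gives $(x_{p,1})\in\ell^4$, and hence $(X_p)\in\ell^4$.

The integral $\int e^{\delta\|y\|_1/4}\,d|m_{B,p}|$ is $O(X_p^{|B|})$,
which is summable over $p$ when $|B|\ge4$. If $|B|=3$, the relation
$\pm k_1\pm k_2\pm k_3=0$ forces some $k_j\ge2$. The integral is then
$O(Y_pX_p^2)$, which is summable by Cauchy--Schwarz.
\end{proof}

For pairs, define a measure on $[0,\infty)$ by
\begin{equation}\label{eq:Delta}
 \Delta_{ij}=\sum_N\frac{\Lambda(N)^2w_{ij}(N)}N\,\delta_{\log N}
       -r_{ij}\,y\,dy.
\end{equation}
For $Y\ge1$, Lemma~\ref{lem:finite} gives
\[
 |\Delta_{ij}|([0,Y])\ll A_{ii}(1+1/Y)+A_{jj}(1+1/Y)+Y^2\ll Y^2.
\]
The Laplace transform of $\Delta_{ij}$ is $A_{ij}(1+z)-r_{ij}z^{-2}$,
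which continues to $z=0$ as $\sum_mC_{ij,m}z^m$. Moreover
$\nu_{\{i,j\}}=m_{\{i,j\}}$, and the definition of the latter reads
\begin{equation}\label{eq:split}
 \int W\,d\nu_{\{i,j\}}=r_{ij}\int_\R|y|W(yv_{ij})\,dy
   +\int W(-yv_{ij})\,d\Delta_{ij}(y)
   +\int W(yv_{ij})\,d\overline{\Delta_{ij}}(y).
\end{equation}
Let $\nu_{ij}^\circ$ be the measure given by the last two terms.

\section{The inverse-logarithmic expansion}\label{sec:expansion}

Call a locally finite complex measure $\nu$ on $\R^d$ \emph{tempered}
if its total variation on balls about zero grows at most polynomially.
Its transform $\check\nu(x)=\int e^{ix\cdot y}\,d\nu(y)$ is then a
tempered distribution. We say that a tempered measure $\nu$ has
\emph{symbol} $Z$ if $Z$ is holomorphic near $0\in\mathbb C^d$ and
$\check\nu(x)=Z(ix)$ near $x=0$. We need three rules.

\begin{enumerate}
\item[(S1)] If $\int e^{a\|y\|_1}d|\nu|<\infty$, then $\nu$ has symbol
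$\int e^{z\cdot y}\,d\nu(y)$.
\item[(S2)] If $\nu$ and $\nu'$ have symbols $Z(z)$ and $Z'(z')$, then
$\nu\otimes\nu'$ has symbol $Z(z)Z'(z')$.
\item[(S3)] Let $\nu$ be tempered on $[0,\infty)$, and suppose that
$C(z)=\int e^{-zy}\,d\nu(y)$ continues holomorphically from $\Rea z>0$
to $z=0$. For nonzero $v\in\R^d$, the image of $\nu$ under
$y\mapsto yv$ has symbol $C(-v\cdot z)$.
\end{enumerate}
The first is immediate, and the second holds because the Fourier
transform respects tensor products. For the third, the image of
$e^{-\epsilon y}\nu$ has transform $C(\epsilon-iv\cdot x)$. Letting
$\epsilon\to0^+$, these transforms converge as tempered distributions,
and uniformly near $x=0$.

\begin{lemma}\label{lem:dilation}
Let $\nu$ have symbol $Z(z)=\sum_\alpha Z_\alpha z^\alpha$, and let
$W\in C_c^\infty(\R^d)$. For every integer $K\ge1$,
\[
 \int W(y/\lambda)\,d\nu(y)
 =\sum_{|\alpha|<K}\frac{Z_\alpha\,\partial^\alpha W(0)}{\lambda^{|\alpha|}}
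   +O(\lambda^{-K}).
\]
If $d=1$ and $W$ is a plateau of Gevrey order two, the integral is
$Z(0)W(0)+O(e^{-a\sqrt\lambda})$.
\end{lemma}

\begin{proof}
Choose a smooth cutoff $\chi$ that equals one near zero and has compact
support in the neighborhood where $\check\nu(x)=Z(ix)$. Let $k$ be the
Schwartz function with $\check k(x)=\chi(x)Z(ix)$. Differentiation at
zero gives $\int y^\alpha k(y)\,dy=\alpha!\,Z_\alpha$. Write
\[
 \widehat W(x)=\int W(u)e^{-iu\cdot x}\,du,\qquad
 V_\lambda(x)=(\lambda/2\pi)^d\,\widehat W(\lambda x).
\]
Then $W(y/\lambda)=\int V_\lambda(x)e^{ix\cdot y}\,dx$, so
\begin{equation}\label{eq:localize}
 \int W(y/\lambda)\,d\nu(y)
 =\int W(y/\lambda)k(y)\,dy+\check\nu\big((1-\chi)V_\lambda\big).
\end{equation}
Since $1-\chi$ vanishes near zero, every Schwartz seminorm of
$(1-\chi)V_\lambda$ is $O(\lambda^{-K})$. The last term of
\eqref{eq:localize} is bounded by finitely many such seminorms.
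Taylor's formula for $W$ in the other term gives the first assertion.

For the second we use three standard facts about Gevrey order two
\cite[Chapter~1]{Rodino}. The class contains cutoffs of arbitrarily
small support. It is preserved under multiplication by real-analytic
functions. Its compactly supported members have Fourier transforms
$O(e^{-a\sqrt{|x|}})$. Take $\chi$ in this class. Then
$k(y)\ll e^{-a\sqrt{|y|}}$, and each derivative of $\widehat W$
satisfies a bound of the same form. The last term of
\eqref{eq:localize} is therefore $O(e^{-a\sqrt\lambda})$. So is
$\int\{W(y/\lambda)-W(0)\}k(y)\,dy$, because its integrand vanishes
unless $|y|\gg\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert Lemma~\ref{lem:partition} into Proposition~\ref{prop:reduction},
and regard the indices outside $I$ as singleton blocks. This gives
\[
 \mathcal C_n=\sum_{\mathcal P\vdash[n]}
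  \av{\prod_{\{j\}\in\mathcal P}\frac{\ell_j}\lambda}
  \int\Phi(y/\lambda)\,
  d\Big(\bigotimes_{\substack{B\in\mathcal P\\|B|\ge2}}
           \lambda^{-|B|}\nu_B\Big)(y)+O(T^{-\varepsilon}).
\]
As $\ell_j/\lambda=D_j/c+\eta_j/\lambda$, the singletons act exactly as
$\mathcal T_{\{j\}}$. Split each pair measure by \eqref{eq:split} and
multiply out. The first part of a pair is independent of $\lambda$,
since
\[
 \lambda^{-2}\int_\R|y|W(yv_{ij}/\lambda)\,dy
    =\int_\R|u|W(uv_{ij})\,du.
\]
It is the integral term of $\mathcal T_{\{i,j\}}$.

In each term of the product, perform these integrations and set the
singleton coordinates to zero. What remains of $\Phi$ is a fixed
$C_c^\infty$ function of the other coordinates. Its dilate is
integrated against a tensor product of measures
$\lambda^{-2}\nu_{ij}^\circ$ and $\lambda^{-|B|}\nu_B$ with $|B|\ge3$.
By (S3), the measure $\nu_{ij}^\circ$ has symbol
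\[
 \sum_{m\ge0}\big\{C_{ij,m}+(-1)^m\overline{C_{ij,m}}\big\}
        (v_{ij}\cdot z)^m.
\]
By (S1) and Lemma~\ref{lem:higher}, $\nu_B$ has symbol
$\sum_\alpha M_B(\alpha)z^\alpha/\alpha!$. By (S2), we may apply
Lemma~\ref{lem:dilation} with $K=M+1$ to the whole tensor product. It
replaces $z$ by $\partial/\lambda$ in the product of these symbols,
which gives the remaining terms of the operators $\mathcal T_B$ with
error $O(\lambda^{-M-1})$. The averaged singleton factors are bounded,
and $T^{-\varepsilon}\ll\lambda^{-M-1}$. This proves the theorem.
\end{proof}

\section{Pair correlations, norm twists, and the probe}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
By Lemma~\ref{lem:finite}, the limit exists and equals $C_{12,0}$.
Since $\Phi(u,-u)=\phi(u)$, Theorem~\ref{thm:main} with $n=2$ and
$M\ge2$ reads
\begin{equation}\label{eq:pairexpansion}
 \mathcal R_{F,G}-\mathcal M_{F,G}
 =\sum_{m=1}^{M-2}
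   \frac{C_{12,m}+(-1)^m\overline{C_{12,m}}}{\lambda^{m+2}}\phi^{(m)}(0)
   +O(\lambda^{-M-1}).
\end{equation}
Take $M=3$ and use $\phi'(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
Proposition~\ref{prop:reduction} and \eqref{eq:split} give
\begin{equation}\label{eq:pairerror}
 \mathcal R_{F,G}-\mathcal M_{F,G}
 =\frac2{\lambda^2}\Rea\left\{\int\phi(y/\lambda)\,d\Delta_{12}(y)
          -C_{F,G}\phi(0)\right\}+O(T^{-\varepsilon}).
\end{equation}
A change of variable gives
\begin{equation}\label{eq:twist}
 \Theta_{F,G}=\frac2{\lambda^2}\Rea\sum_{\tau\ne0}r_\tau
   \left\{\int_0^\infty\phi(y/\lambda)ye^{i\tau y}\,dy
          +\frac{\phi(0)}{\tau^2}\right\}.
\end{equation}
The measure $ye^{i\tau y}dy$ on $[0,\infty)$ has Laplace transform
$(z-i\tau)^{-2}$, whose value at zero is $-\tau^{-2}$. By (S3), each
expression in braces is therefore of the form
$\int\phi(y/\lambda)\,d\nu-Z(0)\phi(0)$, where $\nu$ has symbol $Z$.
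All derivatives of positive order of a plateau vanish at zero. The two
assertions of Lemma~\ref{lem:dilation} now give (a) and (b).

For (c), put
$\Delta^*=\Delta_{12}-\sum_{\tau\ne0}r_\tau ye^{i\tau y}dy$, and let
$Z$ be its symbol. After subtracting \eqref{eq:twist} from
\eqref{eq:pairerror}, it remains to prove that
\begin{equation}\label{eq:remaining}
 \int\phi(y/\lambda)\,d\Delta^*(y)=Z(0)\phi(0)+O(e^{-a\sqrt\lambda}).
\end{equation}
From \eqref{eq:Delta} and the definition of $E$,
\[
 \Delta^*=ye^{-y}\,dE(e^y)
   -\sum_p\sum_{k\ge2}\frac{(k-1)(\log p)^2w_{12}(p^k)}{p^k}\,
        \delta_{k\log p}.
\]
Integrate the first term by parts using \eqref{eq:PNT}, and bound the
tail of the second by \eqref{eq:tail}. This shows that
$\Delta^*([0,Y])=C^*+O(e^{-a\sqrt Y})$ for some constant $C^*$. Since
$\phi'$ vanishes near zero,
\[
 \int\phi(y/\lambda)\,d\Delta^*(y)
 =-\int_0^\infty\Delta^*([0,\lambda u])\phi'(u)\,du
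 =C^*\phi(0)+O(e^{-a\sqrt\lambda}).
\]
By Lemma~\ref{lem:dilation} the left side tends to $Z(0)\phi(0)$. Hence
$C^*\phi(0)=Z(0)\phi(0)$, which proves \eqref{eq:remaining}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:probe}]
Zero multisets add under multiplication, and the pair test is
symmetric. The numerator is therefore $2\mathcal R_{F,P}(T)$. Since
$\phi(0)=0$, we have $\mathcal M_{F,P}(T)=r_F(\pi)J_\phi$. Apply
Theorem~\ref{thm:plateau}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CSn}
J. B. Conrey and N. C. Snaith, Correlations of eigenvalues and Riemann
zeros, \emph{Commun. Number Theory Phys.} \textbf{2} (2008), 477--536.

\bibitem{CSsupport}
J. B. Conrey and N. C. Snaith, In support of $n$-correlation,
\href{https://arxiv.org/abs/1212.5537}{arXiv:1212.5537}.

\bibitem{EK}
R. Estrada and R. P. Kanwal, \emph{A Distributional Approach to
Asymptotics: Theory and Applications}, 2nd ed., Birkh\"auser, Boston,
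2002.

\bibitem{HT}
G. Harcos and J. Thorner, A new zero-free region for Rankin--Selberg
$L$-functions, \emph{J. Reine Angew. Math.} \textbf{822} (2025),
179--201.
\href{https://arxiv.org/abs/2303.16889}{arXiv:2303.16889}.

\bibitem{HB}
D. R. Heath-Brown, The square sieve and consecutive square-free
numbers, \emph{Math. Ann.} \textbf{266} (1984), 251--259.

\bibitem{HR}
C. P. Hughes and Z. Rudnick, Linear statistics for zeros of Riemann's
zeta function,
\href{https://arxiv.org/abs/math/0208220}{arXiv:math/0208220}.

\bibitem{Jiang}
Y. Jiang, On Hypothesis H of Rudnick and Sarnak, preprint, 2025,
\href{https://arxiv.org/abs/2507.20653}{arXiv:2507.20653}.

\bibitem{LY02}
J. Liu and Y. Ye, Superposition of zeros of distinct $L$-functions,
\emph{Forum Math.} \textbf{14} (2002), 419--455.

\bibitem{Montgomery}
H. L. Montgomery, The pair correlation of zeros of the zeta function,
in \emph{Analytic Number Theory}, Proc. Sympos. Pure Math. \textbf{24},
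American Mathematical Society, Providence, RI, 1973, pp.~181--193.

\bibitem{Rodgers}
B. Rodgers, Macroscopic pair correlation of the Riemann zeroes for
smooth test functions, \emph{Q. J. Math.} \textbf{64} (2013),
1197--1219.

\bibitem{Rodino}
L. Rodino, \emph{Linear Partial Differential Operators in Gevrey
Spaces}, World Scientific, Singapore, 1993.

\bibitem{RS}
Z. Rudnick and P. Sarnak, Zeros of principal $L$-functions and random
matrix theory, \emph{Duke Math. J.} \textbf{81} (1996), 269--322.

\bibitem{Ye}
Y. Ye, Probing automorphic induction through zero correlations and
secondary arithmetic terms, preprint, 2026,
\href{https://arxiv.org/abs/2611.02058}{arXiv:2611.02058}.

\bibitem{YeNF}
Y. Ye, Functoriality probes over number fields by mixed zero
correlations, preprint, 2026,
\href{https://arxiv.org/abs/2611.02071}{arXiv:2611.02071}.

\end{thebibliography}
\end{document}
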